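\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mH}{\mathcal H}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\Kn}{\mathrm{Kn}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\title{Exact Control of Macroscopic Fields for the Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

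\begin{document}
\maketitle

\begin{abstract}
We ask which gas flows are the macroscopic fields of solutions of the nonlinear Boltzmann equation for hard spheres, at a fixed Knudsen number. Locally in space and time, we give a complete answer. Smooth fields of positive density, velocity, pressure tensor and heat flux are the moments of a nonnegative solution if and only if they satisfy the five conservation laws and the pressure tensor is positive definite. In particular, every smooth compressible Euler flow of a monatomic gas away from vacuum is locally an exact Boltzmann flow, and the Boltzmann equation implies no further local relation among these fields. We also prove a control result on arbitrary bounded domains. Near an equilibrium, and after an arbitrarily short delay, incoming boundary conditions can make these thirteen moments follow any prescribed solution of the conservation laws, in the whole domain and over a whole time interval.
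\end{abstract}

\noindent{\bf Keywords:} Boltzmann equation; closure problem; boundary control; velocity averaging; ray transform.

\section{Introduction}
\label{sec:intro}

We study the macroscopic fields carried by solutions of the Boltzmann equation for hard spheres,
\begin{equation}\label{boltz}
\pa_tF+v\cdot\nabla_xF=\frac1{\Kn}\,Q(F,F),
\end{equation}
where $F(t,x,v)\ge0$ is the density of molecules with position $x\in\R^3$ and velocity $v\in\R^3$, and the Knudsen number $\Kn>0$ is fixed. The collision operator is $Q=Q^+-Q^-$, with
$$
Q^+(f,g)(v)=\int_{\R^3}\int_{\Sp^2}|v-v_*|f(v')g(v_*')\,d\sigma dv_*,\qquad
Q^-(f,g)(v)=f(v)\int_{\R^3}|v-v_*|g(v_*)\,dv_*.
$$
Here $d\sigma$ is the uniform probability measure, and $v',v_*'=\frac12(v+v_*\pm|v-v_*|\sigma)$.

Let $\psi(v)=(1,v,v\otimes v,|v|^2v)$. It takes values in the $13$-dimensional Euclidean space $\R\oplus\R^3\oplus{\rm Sym}^2\R^3\oplus\R^3$. We call \emph{field} a function $m=(m_0,m_1,m_2,m_3)$ of $(t,x)$ with values in that space. The field of $F$ is $MF=\int\psi F\,dv$. When $m_0>0$, a field is equivalent to a density, a velocity, a pressure tensor and a heat flux:
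$$
\rho=m_0,\quad \rho u=m_1,\quad P=m_2-\rho u\otimes u,\quad 2q=m_3-2Pu-(\tr P+\rho|u|^2)u.
$$
The temperature is $\theta=\tr P/(3\rho)$. Since collisions preserve $1$, $v$ and $|v|^2$, the field of a solution satisfies the conservation laws
\begin{equation}\label{cons}
\mD m:=\big(\pa_tm_0+\dv m_1,\ \pa_tm_1+\dv m_2,\ \pa_t\tr m_2+\dv m_3\big)=0.
\end{equation}
These are five equations for thirteen unknowns. We address two questions about the remaining freedom.

The first question is the local form of the closure problem of kinetic theory \cite{Grad,TM}: which relations among $\rho,u,P,q$ and their derivatives follow from \eqref{boltz}, besides \eqref{cons}? Fluid models add constitutive laws, such as the Euler relations $P=\rho\theta I$, $q=0$, or those of Navier--Stokes and Fourier. These are justified asymptotically. For instance, smooth Euler flows are limits of Boltzmann flows as $\Kn\to0$ \cite{Caflisch,Nishida}. At fixed $\Kn$, the known exact statements concern special families. Local Maxwellian solutions satisfy the Euler relations, but their temperature is independent of $x$ and their velocity is affine in $x$; see \cite{Dolmaire}. Homoenergetic flows \cite{Cercignani} have affine velocity as well. For Maxwell molecules, some planar flows can be computed at the level of the moment hierarchy \cite{Santos}. Nonlocal exact closures have been obtained on invariant manifolds of linear kinetic equations \cite{GK,KK}.

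We prove that the only local restrictions are \eqref{cons} and the positivity of $P$ (Theorem \ref{thm:local}). Every smooth solution of \eqref{cons} with $\rho>0$ and $P>0$ is, near each point, \emph{exactly} the field of a nonnegative solution of \eqref{boltz}. No smallness, symmetry or analyticity is assumed. To our knowledge this was not known even for Euler flows.

The second question concerns a given bounded domain $X$, which may be many mean free paths wide. Given an initial state and times $0<T_0<T$, can the incoming values of $F$ on $\pa X$ be chosen so that $MF$ is a prescribed field on all of $[T_0,T]\times X$? This is a tracking problem in the sense of \cite{SZ}. We show that the answer is positive near any Maxwellian, for every $\Kn$ and every $T_0$, and that \eqref{cons} is again the only condition (Theorem \ref{thm:control}). Exact controllability of the final state is known for linear radiative transport \cite{Acosta,KY} and, with interior controls, for the Vlasov--Poisson system \cite{Glass}. We know of no earlier tracking result for \eqref{boltz}.

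The solutions we construct have any prescribed finite order of regularity in $(t,x)$ and of algebraic decay in $v$. We do not obtain Gaussian decay. The neighborhood in the first result and the admissible amplitude in the second depend on $\Kn$, so neither conflicts with the hydrodynamic limits.

\medskip
The argument is organized as follows. A frequency $(\tau,\xi)$ in $(t,x)$ is carried by the molecules with $\tau+\xi\cdot v=0$, whose speed is at least $|\tau|/|\xi|$. Section \ref{sec:forward} develops the forward theory in spaces adapted to this speed. In section \ref{sec:linear}, we control the field of the linear equations by beams of fast molecules emitted outside the domain. This works at high spatial frequency, and translation invariance then removes the error at low frequency. The linear control loses no derivatives, so the nonlinear problem is solved by contraction in section \ref{sec:control}. Section \ref{sec:local} contains the local characterization. The proofs of the estimates are in the appendices.

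\medskip
Several of our tools have precedents. Solutions of free transport with prescribed moments were obtained from the ellipticity of a normal operator in \cite{PU,PZ}, and scattering was treated as a lower order term of such an operator in \cite{SU}. For steady linear transport, exact interior controls were produced in \cite{BJ} by solving on a larger domain with scattering as a perturbation. Our low frequency step is related to the use of invariance in the compactness--uniqueness argument of \cite{BLR}, and it relies on the uncertainty principle in the manner of \cite{AB}.

\section{Forward kinetic theory}
\label{sec:forward}

Let $O\subset\R^{1+3}$ be a bounded open set and $k\ge6$. A \emph{solution of order $k$} on $O$ is a function $F\ge0$ with $\jb v^kF\in L^2(\R^3_v;H^k(O))$ that satisfies \eqref{boltz} almost everywhere, where $\jb v=(1+|v|^2)^{1/2}$. It is of class $C^1$ in $(t,x)$ for almost every $v$, and its field satisfies \eqref{cons}.

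We fix $R\ge1$ and $0<T_0<T$, and set $R_*=2R+10$ and $J=(-1,T+3)$. We write $B_R$ for the open ball of radius $R$ centered at $0$. We also fix a Maxwellian $\mu(v)$ and write the linearized collision operator as $L=\nu-K$, with
$$
\nu(v)=\int|v-v_*|\mu(v_*)\,dv_*,\qquad Kf=2Q^+(f,\mu)-Q^-(\mu,f).
$$
We have $\nu\ge c\jb v$ and $|\pa^\beta\nu|\le C_\beta\jb v^{1-|\beta|}$. Two linear equations are treated at the same time,
\begin{equation}\label{lin}
(\pa_t+v\cdot\nabla_x+\alpha L)f=h,\qquad \alpha\in\{0,1\}.
\end{equation}
The case $\alpha=1$ is used in section \ref{sec:control} and the case $\alpha=0$ in section \ref{sec:local}. From now on $k\ge12$ is a large integer. The constants in $\lesssim$ may depend on $R,T_0,T,\mu,k$ and on fixed cutoff functions.

Let $\zeta=(\tau,\xi)$ be dual to $(t,x)$, and define
$$
V=V(\zeta)=\frac{\jb\zeta}{\jb\xi}\ge1,\qquad \omega=\omega(\zeta,v)=|\tau+\xi\cdot v|.
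$$
Since $|\tau|\ge\jb\xi(V-1)$, we have
\begin{equation}\label{res}
\omega\ge\jb\xi\,(V-2\jb v),\qquad\text{and hence}\qquad V\le\omega+2\jb v.
\end{equation}
For functions of $v$ and $W\ge1$, we set $\|f\|_{j,W}=\|\jb v^2(\jb v+W)^jf\|_{L^2}$. Solutions and sources belong to the spaces $\mX$ and $\mY$ with norms
$$
\|f\|_\mX^2=\int\jb\zeta^{2k+6}\|\hat f(\zeta)\|_{k,V(\zeta)}^2\,d\zeta,\qquad
\|h\|_\mY^2=\int\jb\zeta^{2k+6}\|\hat h(\zeta)\|_{k-1,V(\zeta)}^2\,d\zeta.
$$
Both norms control the supremum over $(t,x)$ of the $L^2_v$ norm with weight $\jb v^{k+1}$. We denote by $\mX_+$ and $\mY_+$ the subspaces of functions supported in $t\ge0$. When $\alpha=0$, elements of $\mY_+$ are also required to be supported in $|x|\le R_*$.

For a weight $w(\zeta)$, let $H(w)$ be the space of distributions on $\R^{1+3}$ with norm $\|w\hat g\|_{L^2}$. Fields are measured in
$$
\mM^r=Z_1^r\times Z_1^r\times Z_2^r\times Z_3^r,\qquad
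Z_n^r=H\big(\jb\zeta^{k+3}\jb\xi^{\frac12+r}V^{k+\frac12-n}\big).
$$
(The component $m_0$ is measured in $Z_1^r$, like $m_1$.) We have $Z_n^r\subset Z_{n+1}^r$, and
$$
\pa_x:Z_n^r\to Z_n^{r-1},\qquad \pa_t:Z_n^r\to Z_{n+1}^{r-1}
$$
are bounded. Since $V(\zeta+\zeta')\le2\jb{\zeta'}^2V(\zeta)$, multiplication by a smooth compactly supported function of $t$, of $x$, or of $(t,x)$ is bounded on all these spaces. On $\mY$, the function may also depend on $v$, provided it stays in a bounded subset of $C_c^\infty$.

The collision operator satisfies the following estimates.

\begin{lemma}\label{lem:Q}
(i) For $j\ge1$ and $W\ge1$,
$$
\|Q(f,g)\|_{j-1,W}+\|Q(g,f)\|_{j-1,W}\le C_j\|f\|_{j,W}\|g\|_{j,1}.
$$
Moreover, $Q$ is bounded from $\mX\times\mX$ to $\mY$.

(ii) $\|Q^+(f,g)\|_{L^\infty}\le C\|\jb vf\|_{L^2}\|\jb vg\|_{L^2}$.

(iii) There are numbers $\delta_k$, depending only on $\mu$ and $k$ and tending to $0$ as $k\to\infty$, such that $\|Kf\|_{k-1,W}\le\delta_k\|f\|_{k,W}$ for all $W\ge k$.
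\end{lemma}

The proof is in Appendix \ref{app:A}. Part (iii) is a version, uniform in $W$, of the smallness of $K$ under large polynomial weights used in \cite{GMM}.

Fix $\eta\in C_c^\infty(\R)$ equal to $1$ on $J$, and $\vartheta\in C_c^\infty(\R)$ equal to $1$ on $[-T-3R_*,T+3R_*]$. Define
$$
G(\zeta,v)=\frac1{k+\nu(v)+i(\tau+\xi\cdot v)}\ \text{ if }\alpha=1,\qquad
G(\zeta,v)=\int_0^\infty\vartheta(s\jb v)e^{-s(k+i\tau+i\xi\cdot v)}ds\ \text{ if }\alpha=0.
$$
By \eqref{res}, and one integration by parts when $\alpha=0$,
\begin{equation}\label{Gbound}
|G|\lesssim(\jb v+V+\omega)^{-1}.
\end{equation}
When $\alpha=1$ we have, more precisely, $|G|\le C_\mu(\jb v+V+k)^{-1}$ with $C_\mu$ independent of $k$. We take $k$ so large that $C_\mu\delta_k\le\frac12$. Then $KG(D)$ has norm at most $\frac12$ on $\mY$, for the equivalent norm in which $V$ is replaced by $V+k$. We may therefore set
$$
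S=\eta e^{kt}\,G(D)\big(I-\alpha KG(D)\big)^{-1}e^{-kt}\eta,\qquad S_0=\eta e^{kt}\,G(D)\,e^{-kt}\eta,
$$
where $\eta$ acts as a function of $t$.

\begin{proposition}\label{prop:S}
The operator $S$ is bounded from $\mY$ to $\mX$, commutes with translations in $x$, and maps $\mY_+$ to $\mX_+$. Let $h\in\mY_+$. Then $Sh$ solves \eqref{lin} on $J\times\R^3$ if $\alpha=1$, and on $J\times B_{R_*}$ if $\alpha=0$. On the same set,
\begin{equation}\label{duhamel}
S_0h(t,x,v)=\int_0^\infty e^{-\alpha\nu(v)s}h(t-s,x-sv,v)\,ds.
\end{equation}
In particular, $\mD MSh=\int(1,v,|v|^2)h\,dv$ on $J\times B_{R_*}$.
\end{proposition}

\begin{proof}
Boundedness follows from \eqref{Gbound}. The operator $G(D)$ is an integral over past times along characteristics. Hence each term of the Neumann series preserves support in $t\ge0$. When $\alpha=1$, the operator $G(D)(I-KG(D))^{-1}$ is a right inverse of $k+\pa_t+v\cdot\nabla_x+L$, and conjugation by $e^{kt}$ removes $k$. When $\alpha=0$ and $(t,x)\in J\times B_{R_*}$, the integrand in \eqref{duhamel} vanishes unless $s\jb v\le T+3+2R_*$, so the factor $\vartheta$ has no effect. The last identity holds because $Lf$ is orthogonal to $1$, $v$ and $|v|^2$.
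\end{proof}

We also need a version of the velocity averaging lemma \cite{GLPS} with the sharp dependence on $V$. Molecules that have undergone a collision contribute a smoother field.

\begin{lemma}\label{lem:avg}
We have $\|MSh\|_{\mM^0}+\|M(S-S_0)h\|_{\mM^{1/4}}\lesssim\|h\|_\mY$.
\end{lemma}

This lemma is also proved in Appendix \ref{app:A}.

\section{Control of the linear equations}
\label{sec:linear}

The admissible targets form the Banach space
$$
\mC=\{m\in\mM^0\ |\ \mD m=0\text{ on }J\times\R^3\}.
$$
Bounded Fourier multipliers in $x$ preserve $\mC$, and their norm is at most their supremum. We use the nested sets
$$
\Omega=[T_0,T]\times B_R,\qquad \Omega_1=[T_0,T]\times B_{R+1},\qquad U=(T_0/2,T+1)\times B_{R+2}.
$$
Fix $\eta_1\in C_c^\infty((0,T+2))$ equal to $1$ on $[T_0/4,T+1]$. The controls are sources located outside $U$. They form the space $\mH$ of functions supported in $\supp\eta_1\times\{R+3\le|x|\le2R+9\}$ for which
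$$
\|h\|_\mH=\|h\|_\mY+\|\jb v^{k+3}h\|_{L^\infty}<\infty.
$$

\subsection{Extension of conservative fields}

Multiplying a field by a cutoff function destroys the conservation laws. They can be restored with no loss of regularity.

\begin{lemma}\label{lem:ext}
Let $X\subset\R^3$ be bounded and open, and let $O\subset J\times B_{R'}$ be an open neighborhood of $[T_0,T]\times\bar X$. There are $\tilde\chi\in C_c^\infty(O)$ and a linear map $\Lambda$ with the following properties. If $\mD m=0$ on $O$ and $\tilde\chi m\in\mM^r$ with $r\ge0$, then
$$
\Lambda m\in\mC,\qquad \Lambda m=m\ \text{ on }[T_0,T]\times X,\qquad \|\Lambda m\|_{\mM^r}\le C_r\|\tilde\chi m\|_{\mM^r},
$$
and $\Lambda m$ vanishes for $|x|\ge R'+1$.
\end{lemma}

\begin{proof}
Choose $0<\delta<\frac13$ and $\chi\in C_c^\infty(O)$ equal to $1$ within distance $4\delta$ of $[T_0,T]\times\bar X$. Choose $\tilde\chi$ equal to $1$ on $\supp\chi$. The defect $(e_0,e_1,e_2)=\mD(\chi m)$ contains no derivative of $m$, and $e_n\in Z_{n+1}^r$. Let $\Gamma$ be the fundamental solution of the Laplacian in $x$, smoothly truncated to $|x|<\delta$. Then $\Delta(\Gamma*g)=g+\Gamma_0*g$ with $\Gamma_0\in C_c^\infty(B_\delta)$, and $|\hat\Gamma|\lesssim\jb\xi^{-2}$. Define $m_0'=0$ and, successively,
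\begin{align*}
m_1'&=\nabla\Gamma*e_0,\\
m_2'&=\nabla g+(\nabla g)^T-(\dv g)I,\qquad g=\Gamma*(e_1-\pa_tm_1'),\\
m_3'&=\nabla\Gamma*(e_2-\pa_t\tr m_2').
\end{align*}
Then $m_n'\in Z_n^{r+1}$. Since $\dv m_2'=\Delta g$,
$$
e':=\mD(\chi m-m')=-\Gamma_0*\big(e_0,\ e_1-\pa_tm_1',\ e_2-\pa_t\tr m_2'\big).
$$
Hence $e_n'\in Z_{n+1}^\infty$, where $Z_n^\infty=\bigcap_rZ_n^r=\bigcap_jH^{2k+\frac72-n}(\R;H^j(\R^3))$.

The remaining defect is smooth in $x$, and we remove it by integration in time. Set $m_3''=0$ and
$$
m_2''=\frac I3\int_{T_0}^te_2',\qquad m_1''=\int_{T_0}^t(e_1'-\dv m_2''),\qquad m_0''=\int_{T_0}^t(e_0'-\dv m_1'').
$$
Then $\mD m''=e'$, and $m_n''\in Z_n^\infty$ locally in time. At most three convolutions were used, so $m'$, $e'$ and $m''$ vanish on $[T_0,T]\times X$ and for $|x|\ge R'+1$. Every step is continuous in the indicated spaces. We take $\Lambda m=\eta(\chi m-m'-m'')$.
\end{proof}

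Unless stated otherwise, $\Lambda$ and $\tilde\chi$ now refer to $X=B_{R+1}$ and $O=U$. Thus $\Lambda m=m$ on $\Omega_1$, and $\Lambda m=0$ for $|x|\ge R+3$.

\subsection{Approximate control by fast beams}

Let $v_0=\max(1,4R_*/T_0)$ and $p=k+10$. Choose a smooth function $A(v)\ge0$ that vanishes for $|v|\le v_0$ and equals $|v|^{-p}$ for $|v|\ge2v_0$. Choose $\kappa\in C_c^\infty((-R-5,-R-4))$ with integral $1$. Set
$$
\gamma(v)=-\alpha\nu(v)\frac v{|v|^2}.
$$
On $|v|\ge1$, this is a symbol of order $0$.

Let $\mB$ be the space of fields $b$ supported in $|x|\le R+3$ with
$$
b_n\in H(w_n),\qquad w_n=\jb\zeta^{k+3}\jb\xi^{-\frac12}V^{k+\frac52+n-p},\qquad 0\le n\le3.
$$
Since $w_n\ge\jb\zeta^{k-9/2}$, we have $\mB\subset H^7(\R^{1+3})$. To $b\in\mB$ we associate the source
\begin{equation}\label{beam}
h_b(t,x,v)=\eta_1(t)\,|v|\,\kappa\Big(\frac{x\cdot v}{|v|}\Big)e^{\gamma(v)\cdot x}A(v)\int_\R\psi(v)\cdot b(t+s,x+sv)\,ds.
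\end{equation}
The integral is constant along characteristics, and vanishes unless the line $x+\R v$ meets $\bar B_{R+3}$. Therefore
\begin{equation}\label{supph}
h_b\ \text{ is supported in }\ R+4\le|x|\le2R+8.
\end{equation}

\begin{lemma}\label{lem:source}
The map $b\mapsto h_b$ is bounded from $\mB$ to $\mH$.
\end{lemma}

Let $(t,x)\in U$ and insert $h_b$ in \eqref{duhamel}. The factor $\kappa$ restricts the integral to $s|v|\le2R+7$. Hence $s\le T_0/4$ and $\eta_1(t-s)=1$. The exponential factors combine to $e^{\gamma(v)\cdot x}$, and $|v|\kappa$ integrates to $1$. This gives
$$
S_0h_b(t,x,v)=e^{\gamma(v)\cdot x}A(v)\int_\R\psi(v)\cdot b(t+s,x+sv)\,ds,\qquad (t,x)\in U.
$$
Fix $\chi_1\in C_c^\infty(B_{R+3})$ equal to $1$ on $B_{R+2}$. The Fourier slice theorem yields
\begin{equation}\label{normal}
MS_0h_b=\Op(N)b:=\frac1{(2\pi)^4}\int e^{i(t\tau+x\cdot\xi)}N(x,\zeta)\hat b(\zeta)\,d\zeta\quad\text{on }U,
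\end{equation}
where
\begin{equation}\label{symbol}
N(x,\zeta)=\frac{2\pi}{|\xi|}\int_{\tau+\xi\cdot v=0}\psi(v)\psi(v)^TA(v)\,e^{\chi_1(x)\gamma(v)\cdot x}\,dS(v).
\end{equation}
Indeed, \eqref{normal} holds for $b\in C_c^\infty$, and both sides are continuous in the $H^7$ norm on fields supported in a fixed cylinder, since $|N|\lesssim|\xi|^{-1}$.

The matrix $N$ has a kernel of dimension five, which corresponds exactly to the conservation laws. It can thus be inverted on $\mC$ up to smoother terms.

\begin{lemma}\label{lem:param}
There is a bounded linear map $m\mapsto b$ from $\mC$ to $\mB$ such that
$$
\|\tilde\chi\,(m-\Op(N)b)\|_{\mM^1}\lesssim\|m\|_{\mM^0}.
$$
\end{lemma}

Lemmas \ref{lem:source} and \ref{lem:param} are proved in Appendix \ref{app:B}.

For $m\in\mC$ and this $b$, set $H_0m=h_b$. The source vanishes on $U$, so $\mD(m-MSH_0m)=0$ on $U$ and we may define $E_0m=\Lambda(m-MSH_0m)$. By \eqref{normal} and Lemmas \ref{lem:avg}, \ref{lem:ext}, \ref{lem:source} and \ref{lem:param},
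\begin{equation}\label{step0}
m=MSH_0m+E_0m\ \text{ on }\Omega_1,\qquad E_0m\in\mC,\qquad \|E_0m\|_{\mM^{1/4}}\lesssim\|m\|_{\mM^0}.
\end{equation}

\subsection{Exact control}

The error in \eqref{step0} is not known to be small. It gains regularity only in $x$, so we cannot appeal to compactness either. We remove it by using the invariance of \eqref{lin} under translations.

\begin{theorem}\label{thm:linear}
Let $\alpha\in\{0,1\}$. There is a bounded linear operator $H:\mC\to\mH$ such that $MSHm=m$ on $\Omega$ for every $m\in\mC$.
\end{theorem}

\begin{proof}
We first make the error band-limited. Let $\Pi_\lambda$ be the projection onto the frequencies $|\xi|\le\lambda$. By \eqref{step0}, we can fix $\lambda$ so that $(I-\Pi_\lambda)E_0$ has norm at most $\frac12$ on $\mC$. Let $m'=(I-(I-\Pi_\lambda)E_0)^{-1}m$, and set $H_1m=H_0m'$ and $E_1m=\Pi_\lambda E_0m'$. Applying \eqref{step0} to $m'$ gives
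\begin{equation}\label{step1}
m=MSH_1m+E_1m\ \text{ on }\Omega_1,\qquad E_1=\Pi_\lambda E_1.
\end{equation}

Next we modify the target outside $\Omega_1$ so that it has no frequencies in $|\xi|\le2\lambda$. On $L^2(\R^3)$, write $\Pi=\Pi_{2\lambda}$ and let $\mathbf 1$ be multiplication by the indicator function of $B_{2R+4}$. The operator $\Pi\mathbf 1\Pi$ is compact and lies between $0$ and $I$. It does not have the eigenvalue $1$, because no nonzero band-limited function has compact support. So its norm is less than $1$. Let $\hat g_0$ be the indicator function of $|\xi|\le2\lambda$, and set
$$
g=(I-\Pi\mathbf 1\Pi)^{-1}g_0,\qquad g_1=g-\mathbf 1g.
$$
Then $g=\Pi g$, $\Pi g_1=g_0$, and $g_1$ vanishes on $B_{2R+4}$. Thus $\hat g_1=1$ for $|\xi|\le2\lambda$. For other $\xi$ we have $\hat g_1=-\widehat{\mathbf 1g}$, which is bounded. The multiplier $\Psi=1-\hat g_1$ is therefore bounded and vanishes for $|\xi|\le2\lambda$. Since $\Lambda m$ vanishes for $|x|\ge R+3$, the convolution $g_1*\Lambda m$ vanishes on $B_{R+1}$, and
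\begin{equation}\label{gap}
\Psi(D_x)\Lambda m=m\quad\text{on }\Omega_1.
\end{equation}

For an integer $j$, consider now
$$
\varphi(\xi)=\Big(1-\frac{\sin(|\xi|/j)}{|\xi|/j}\Big)^j.
$$
The quotient is the Fourier transform of the uniform probability measure on the sphere of radius $1/j$. Hence $\varphi(D_x)$ is the convolution with a finite measure supported in $\bar B_1$. The function $1-(\sin r)/r$ increases on $[0,\pi]$, is at least $1-1/\pi$ on $[\pi,\infty)$, and is equivalent to $r^2/6$ at $0$. For large $j$, it follows that
\begin{equation}\label{ratio}
\sup_{|\xi|\le\lambda}\varphi\le3^{-j}\inf_{|\xi|\ge2\lambda}\varphi.
\end{equation}
Given $m\in\mC$, apply \eqref{step1} to $m^\sharp=(\Psi/\varphi)(D_x)\Lambda m\in\mC$, and then apply $\varphi(D_x)$ to both sides. This operator commutes with $MS$, and the resulting identity holds on $\Omega$. By \eqref{gap} it reads
$$
m=MSH_2m+E_2m\ \text{ on }\Omega,\qquad H_2m=\varphi(D_x)H_1m^\sharp,\qquad E_2m=\varphi(D_x)\Pi_\lambda E_1m^\sharp.
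$$
By \eqref{supph}, the operator $H_2$ is bounded from $\mC$ to $\mH$. By \eqref{ratio},
$$
\|E_2\|_{\mathcal L(\mC)}\le3^{-j}\,\|E_1\|_{\mathcal L(\mC)}\,\|\Psi\|_{L^\infty}\,\|\Lambda\|_{\mathcal L(\mC)},
$$
and the last three factors do not depend on $j$. We choose $j$ so that $\|E_2\|\le\frac12$, and take $H=H_2(I-E_2)^{-1}$.
\end{proof}

The operators $S$, $M$ and $\Lambda$ commute with complex conjugation. Replacing $Hm$ by its real part, we work with real functions from now on.

\section{Boundary control near an equilibrium}
\label{sec:control}

We can now state the control result for the nonlinear equation.

\begin{theorem}\label{thm:control}
Let $X\subset\R^3$ be a bounded open set, $\Kn>0$, $0<T_0<T$, and let $\mu$ be a Maxwellian. Let $O$ be an open neighborhood of $[T_0,T]\times\bar X$. For every sufficiently large integer $k$, there exists $\ep>0$ with the following property. Assume that $F_{\rm in}(x,v)\ge0$, that $\mD m=0$ on $O$, and that
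$$
\sup_v\,\jb v^{5k}\|F_{\rm in}(\cdot,v)-\mu(v)\|_{H^{5k}(\R^3)}+\|m-M\mu\|_{C^{5k}(O)}\le\ep.
$$
Then there is a solution $F\ge0$ of \eqref{boltz} of order $k$ on $(0,T)\times X$ such that
$$
F_{|t=0}=F_{\rm in}\ \text{ on }X\times\R^3,\qquad MF=m\ \text{ on }[T_0,T]\times X.
$$
\end{theorem}

The solution is constructed on a larger domain, and the boundary control is its restriction to the incoming directions on $\pa X$. No source or force acts inside $X$.

\subsection{Fixed point and positivity}

The controls of Theorem \ref{thm:linear} have no sign. At bounded speeds this is harmless, because $\mu$ is bounded below there. At large speeds we add a positive source that dominates the control pointwise but is small in $\mY$.

\begin{lemma}\label{lem:fixed}
Let $\alpha\in\{0,1\}$ and $C_0>0$. There are $C_1$ and $v_1$ such that the following holds for all small $\ep>0$. Let $\mN:\mX_+\to\mY_+$ satisfy
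$$
\|\mN(0)\|_\mY\le C_0\ep,\qquad \|\mN(f)-\mN(f')\|_\mY\le C_0\big(\ep+\|f\|_\mX+\|f'\|_\mX\big)\|f-f'\|_\mX.
$$
Let $m$ be a field on $U$ with $\|\tilde\chi m\|_{\mM^0}\le C_0\ep$, and assume that $\mD(m-MS\mN(f))=0$ on $U$ for every $f\in\mX_+$. Then there exist $f\in\mX_+$ and $h\in\mY_+$, with $h=0$ for $|x|\le R+2$, such that
\begin{gather*}
f=S(\mN(f)+h),\qquad Mf=m\ \text{ on }\Omega,\\
\|f\|_\mX+\|h\|_\mY+\|h\|_{L^\infty}\le C_1\ep,\qquad h\ge0\ \text{ for }|v|\ge v_1.
\end{gather*}
\end{lemma}

\begin{proof}
Let $h_+\in\mY_+$ vanish for $|x|\le R+2$ and satisfy $\|h_+\|_\mY\le\ep$. Define
$$
h(f)=H\Lambda\big(m-MS(\mN(f)+h_+)\big),\qquad \Phi(f)=S\big(\mN(f)+h_++h(f)\big).
$$
Then $M\Phi(f)=m$ on $\Omega$. Whenever $\|\mN(f)\|_\mY\le2C_0\ep$, we have $\|h(f)\|_\mH\le C_2\ep$ and $\|\Phi(f)\|_\mX\le C_3\ep$, with constants that do not depend on $h_+$. Also $\|\Phi(f)-\Phi(f')\|_\mX\lesssim\|\mN(f)-\mN(f')\|_\mY$. So for small $\ep$, the map $\Phi$ is a contraction of the ball of radius $C_3\ep$ in $\mX_+$. We let $f$ be its fixed point and set $h=h_++h(f)$.

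It remains to choose $h_+$. Let $\chi_2\ge0$ belong to $C_c^\infty((0,T+2)\times\{R+2<|x|<R_*\})$ and equal $1$ on the set where the elements of $\mH$ are supported. Take
$$
h_+=C_2\ep\,\chi_2(t,x)\,\jb v^{-k-3}\,1_{\{|v|\ge v_1\}}.
$$
Then $\|h_+\|_\mY\lesssim C_2\ep\,v_1^{-1/2}$. We can thus choose $v_1$, independently of $\ep$, so that $\|h_+\|_\mY\le\ep$. For $|v|\ge v_1$ we have $h_+\ge|h(f)|$.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $F_0(v)>0$ be a Schwartz function and let $C_1,v_1>0$. The following holds for all small $\ep>0$. Let $F$ be of class $C^1$ in $(t,x)\in[0,T]\times\R^3$ for almost every $v$, and let it solve
\begin{equation}\label{forced}
\pa_tF+v\cdot\nabla_xF=a(t,x)\,Q(F,F)+h,\qquad 0\le a\le C_1.
\end{equation}
Assume that $F_{|t=0}\ge0$, that $h\ge0$ for $|v|\ge v_1$, and that
$$
\sup_{t,x}\|\jb v^8(F-F_0)\|_{L^2_v}+\|F_{|t=0}-F_0\|_{L^\infty}+\|h\|_{L^\infty}+\|aQ(F_0,F_0)\|_{L^\infty}\le C_1\ep.
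$$
Then $F\ge0$.
\end{lemma}

The proof of Lemma \ref{lem:pos} is in Appendix \ref{app:C}.

\subsection{Construction of the control}

\begin{proof}[Proof of Theorem \ref{thm:control}]
After a dilation of $(t,x)$, we may assume that $\Kn=1$. We choose $R$ with $\bar X\subset B_R$ and take $\alpha=1$. We shrink $O$ if necessary and apply Lemma \ref{lem:ext} to the pair $(X,O)$. This gives $\bar m\in\mC$ with $\|\bar m\|_{\mM^0}\lesssim\ep$ and $\bar m=m-M\mu$ on $[T_0,T]\times X$.

The initial condition is handled by a Taylor polynomial. Set $f_0=F_{\rm in}-\mu$ and
$$
f_{j+1}=-v\cdot\nabla_xf_j-Lf_j+\sum_{i=0}^j\binom jiQ(f_i,f_{j-i}),\qquad
f^\flat=\eta(t)\sum_{j=0}^{2k+3}\frac{t^j}{j!}f_j.
$$
By Lemma \ref{lem:Q}(i) with $W=1$, each step of the recursion costs one derivative in $x$ and one power of $\jb v$. Hence $\jb v^{k+3}f_j$ is $O(\ep)$ in $L^2_vH^{2k+4}_x$ for $j\le2k+3$. Near $t=0$, the residual
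$$
e=Q(f^\flat,f^\flat)-(\pa_t+v\cdot\nabla_x+L)f^\flat
$$
is a polynomial in $t$ divisible by $t^{2k+3}$. Since $V\le\jb\zeta$, we obtain
$$
\|f^\flat\|_\mX+\|Mf^\flat\|_{\mM^0}+\|1_{\{t>0\}}e\|_\mY\lesssim\ep.
$$

Define $\mN(f)=1_{\{t>0\}}e+Q(f^\flat,f)+Q(f,f^\flat)+Q(f,f)$. It satisfies the bounds of Lemma \ref{lem:fixed}, by Lemma \ref{lem:Q}(i). For $0<t<T+3$,
$$
(\pa_t+v\cdot\nabla_x+L)\big(f^\flat+S\mN(f)\big)=Q(f^\flat+f,f^\flat+f).
$$
The right-hand side is orthogonal to $1$, $v$ and $|v|^2$, so $\mD M(f^\flat+S\mN(f))=0$ on $U$. Lemma \ref{lem:fixed} therefore applies to the field $\bar m-Mf^\flat$, and provides $f$ and $h$.

The function $F=\mu+f^\flat+f$ solves \eqref{forced} on $[0,T]\times\R^3$ with $a=1$ and $F_{|t=0}=F_{\rm in}$. Its field equals $M\mu+\bar m$ on $\Omega$. It is nonnegative by Lemma \ref{lem:pos}, applied with $F_0=\mu$. Since $h$ vanishes over $X$, the restriction of $F$ to $(0,T)\times X$ is the required solution.
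\end{proof}

For example, take a gas at rest with constant isotropic pressure $P=p_0I$. Let $\theta(x)$ be any smooth function close to a positive constant, let $\rho=p_0/\theta$, and let $q(x)$ be any small smooth divergence-free field. Then \eqref{cons} holds. With $q=0$, the theorem shows that a hot spot can be created from the boundary in the middle of the gas, and held unchanged during $[T_0,T]$ with no heat flux anywhere. With $\theta$ affine and $q=\nabla\theta$, heat flows from cold to hot at every point of $X$. Heat flux of that sign has been observed numerically in parts of rarefied cavity flows; see for instance \cite{Roohi}.

\section{Local characterization of the macroscopic fields}
\label{sec:local}

We finally drop the assumption that the field is close to an equilibrium.

\begin{theorem}\label{thm:local}
Let $\Kn>0$ and $k\ge6$. Let $m$ be a smooth field near a point $(t_0,x_0)$, with $\rho(t_0,x_0)>0$. The following statements are equivalent.
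\begin{itemize}
\item[(a)] On some neighborhood of $(t_0,x_0)$, there is a solution $F\ge0$ of \eqref{boltz} of order $k$ with $MF=m$.
\item[(b)] We have $\mD m=0$ near $(t_0,x_0)$, and $P(t_0,x_0)$ is positive definite.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). The conservation laws hold. The matrix $P=\int(v-u)\otimes(v-u)F\,dv$ is positive definite at $(t_0,x_0)$, because $F(t_0,x_0,\cdot)$ is a nonzero nonnegative function.

Assume (b). We may increase $k$. We first realize the value $m(t_0,x_0)$, with physical variables $\rho,u,P,q$. Choose a unit vector $e$ parallel to $q$, and $c>0$ such that $P/\rho-c\,e\otimes e$ is positive definite. Let $Z$ be a centered Gaussian vector with this covariance. Let $Y$ be an independent centered random variable that takes two values $y_-<0<y_+$, with $y_-y_+=-c$. Its variance is $c$. Its third moment is $c(y_-+y_+)$, which we can choose equal to $2q\cdot e/\rho$. Then $Z+Ye$ has covariance $P/\rho$, and
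$$
\mathbb E\big[|Z+Ye|^2(Z+Ye)\big]=\mathbb E[Y^3]\,e=2q/\rho.
$$
Let $F_0$ be $\rho$ times the density of $u+Z+Ye$. It is a positive sum of two Gaussians, and $MF_0=m(t_0,x_0)$.

We now take $\alpha=0$, $R=T_0=1$ and $T=3$, so that $\Omega$ is a neighborhood of $(2,0)$. For small $\ep$, the field
$$
m^\ep(t,x)=m\big(t_0+\ep(t-2),\,x_0+\ep x\big)
$$
satisfies \eqref{cons} on $U$, and $m^\ep-MF_0$ is $O(\ep)$ in every $C^j(U)$. In the new variables, the factor in front of $Q$ in \eqref{boltz} is $\ep/\Kn$. Choose $\chi_3\ge0$ in $C_c^\infty((0,T+2)\times B_{R_*})$ equal to $1$ on $\Omega$, and set
$$
a=\frac\ep{\Kn}\chi_3,\qquad \mN(f)=a\,Q(F_0+f,F_0+f).
$$
In this formula, $F_0$ may be multiplied by a cutoff function equal to $1$ on $\supp\chi_3$, and it then belongs to $\mX$. So $\mN$ satisfies the bounds of Lemma \ref{lem:fixed}. Moreover, $\mD MS\mN(f)=0$ on $U$ by Proposition \ref{prop:S}. That lemma, applied to $m^\ep-MF_0$, provides $f$ and $h$. On $[0,T]\times\R^3$, define
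$$
F(t,x,v)=F_0(v)+\int_0^t\big(\mN(f)+h\big)(t-s,x-sv,v)\,ds.
$$
By \eqref{duhamel}, $F=F_0+f$ for $|x|<R_*$, and in particular on the support of $a$. Hence $F$ solves \eqref{forced}, and $MF=m^\ep$ on $\Omega$. Since $\mN(f)+h$ is $O(\ep)$ in $\mY$ and $a=O(\ep)$, Lemma \ref{lem:pos} gives $F\ge0$ for small $\ep$. On $\Omega$ we have $h=0$ and $a=\ep/\Kn$. Returning to the original variables proves (a).
\end{proof}

The theorem has the following meaning for the closure problem. Suppose that an identity or an inequality among $\rho,u,P,q$ and finitely many of their derivatives holds pointwise for all solutions of \eqref{boltz} of some order $k$ with $\rho>0$. Then it holds for all smooth solutions of \eqref{cons} with $\rho>0$ and $P>0$. The Boltzmann equation thus imposes no constitutive law on these fields, and not even a sign on $q\cdot\nabla\theta$.

In the other direction, every constitutive law is locally compatible with \eqref{boltz}. A smooth solution of the compressible Euler equations for a monatomic gas, with $\rho,\theta>0$, is locally the field of a Boltzmann solution whose viscous stress and heat flux vanish identically. Likewise, smooth solutions of the Navier--Stokes--Fourier system with arbitrary transport coefficients, of the Burnett equations, or of Grad's thirteen moment system are locally exact Boltzmann flows wherever $\rho>0$ and $P>0$. Finally, condition (b) is invariant under the reversal $(t,u,q)\mapsto(-t,-u,-q)$. The irreversibility of \eqref{boltz} therefore cannot be detected from the germs of these thirteen moments.

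\appendix

\section{Proof of Lemmas \ref{lem:Q} and \ref{lem:avg}}
\label{app:A}

\subsection{Proof of Lemma \ref{lem:Q}}

\paragraph{Two convolution inequalities.}
Let $c\in[0,1]$ be the cosine of half the angle between $\sigma$ and $v-v_*$. Under $d\sigma$, it has the law $2c\,dc$. For a bounded function $b\ge0$ on $[0,1]$, set $Q_b(f,g)=\iint b(c)f(v')g(v_*')\,d\sigma dv_*$. Then
\begin{equation}\label{young}
\|Q_b(f,g)\|_{L^2}\le2\Big(\int_0^1\frac{b(c)}{\sqrt c}\,dc\Big)\|f\|_{L^2}\|g\|_{L^1},\qquad
\|Q_1(f,g)\|_{L^\infty}\le C\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
These are cases of the Young inequalities of \cite{ACG}. We recall a proof. Bobylev's identity \cite{Bobylev} for the Fourier transform in $v$ reads
$$
\widehat{Q_b(f,g)}(y)=\int b(c)\hat f(y^+)\hat g(y^-)\,d\sigma,\qquad y^\pm=\tfrac12(y\pm|y|\sigma),
$$
where now $|y^+|=c|y|$ and $|y^-|=\bar c|y|$, with $\bar c=\sqrt{1-c^2}$. For nonnegative $\beta$ and $\Phi$, we have
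$$
\iint\beta(c)\Phi(y^+)\,d\sigma dy=\int\beta(c)c^{-3}d\sigma\int\Phi,
$$
and the same formula holds for $y^-$ with $\bar c^{-3}$. Indeed, rotation invariance reduces these formulas to radial $\Phi$. The first bound in \eqref{young} follows from the Cauchy--Schwarz inequality in $\sigma$ with weights $c^{\pm3/2}$. The second follows by estimating $\|\widehat{Q_1(f,g)}\|_{L^1}$ with the Cauchy--Schwarz inequality in $(\sigma,y)$ and weights $(c/\bar c)^{\pm3/2}$, since $\int(c\bar c)^{-3/2}d\sigma<\infty$.

We also use the relations $|v-v_*|=|v'-v_*'|\le\jb{v'}\jb{v_*'}$ and $|v|^2\le|v'|^2+|v_*'|^2$. The first of them and \eqref{young} prove (ii).

\paragraph{Proof of (i).}
Since $\jb v^{-2}\in L^2(\R^3)$,
\begin{equation}\label{L1}
\|f\|_{L^1}\le CW^{-j}\|f\|_{j,W},\qquad \|\jb vf\|_{L^1}\le CW^{1-j}\|f\|_{j,W},\qquad \|g\|_{j,W}\le W^j\|g\|_{j,1}.
\end{equation}
Write $\varpi(v)=\jb v^2(\jb v+W)^j$. Then $|v-v_*|\jb v^2(\jb v+W)^{j-1}\le C_j(\varpi(v')+\varpi(v_*'))$. The operator $Q_1$ is symmetric, so \eqref{young} gives
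$$
\|Q^+(f,g)\|_{j-1,W}\le C_j\big(\|f\|_{j,W}\|g\|_{L^1}+\|f\|_{L^1}\|g\|_{j,W}\big).
$$
For the loss terms,
$$
\|Q^-(f,g)\|_{j-1,W}\le\|f\|_{j,W}\|\jb vg\|_{L^1},\qquad
\|Q^-(g,f)\|_{j-1,W}\le W^{j-1}\|g\|_{j,1}\|\jb vf\|_{L^1}.
$$
Together with \eqref{L1}, these prove the first statement.

The Fourier transform of $Q(f,g)$ in $(t,x)$ is, up to a constant, the integral of $Q(\hat f(\zeta_1),\hat g(\zeta_2))$ over $\zeta_1+\zeta_2=\zeta$. Where $\jb{\zeta_2}\le\jb{\zeta_1}$, we have $\jb\zeta\le2\jb{\zeta_1}$ and $V(\zeta)\le4\jb{\zeta_2}V(\zeta_1)$. Hence
$$
\jb\zeta^{k+3}\|Q(\hat f(\zeta_1),\hat g(\zeta_2))\|_{k-1,V(\zeta)}\lesssim
\Big(\jb{\zeta_1}^{k+3}\|\hat f(\zeta_1)\|_{k,V(\zeta_1)}\Big)\Big(\jb{\zeta_2}^k\|\hat g(\zeta_2)\|_{k,1}\Big).
$$
The first factor is in $L^2(\R^4)$. The second is in $L^1(\R^4)$, because $\jb\zeta^{-3}\in L^2(\R^4)$. The other region is symmetric, and Young's convolution inequality completes the proof.

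\paragraph{Proof of (iii).}
Here the constants $C$ depend only on $\mu$, and $j=k$. We have $|v-v_*'|=c|v'-v_*'|$, so $\jb v\le c\jb{v'}+3\jb{v_*'}$. Put $z=\jb{v'}/(\jb{v'}+W)$. As $W\ge k$,
$$
(\jb v+W)^{k-1}\le(c\jb{v'}+W)^{k-1}e^{3\jb{v_*'}}\le(\jb{v'}+W)^{k-1}e^{-(k-1)(1-c)z}e^{3\jb{v_*'}}.
$$
Moreover, $ze^{-(k-1)(1-c)z}\le b_k(c):=\min\big(1,\frac1{(k-1)(1-c)}\big)$. Therefore
$$
|v-v_*|\jb v^2(\jb v+W)^{k-1}\le b_k(c)\,\varpi(v')\,\jb{v_*'}^3e^{3\jb{v_*'}}.
$$
By \eqref{young}, $\|Q^+(f,\mu)\|_{k-1,W}\le C\|f\|_{k,W}\int_0^1b_k(c)c^{-1/2}dc$. The integral tends to $0$ by dominated convergence.

For the loss term, $(\jb v+W)^{k-1}\le W^{k-1}e^{\jb v}$ gives $\|Q^-(\mu,f)\|_{k-1,W}\le CW^{k-1}\|\jb vf\|_{L^1}$. Since $kW^{k-1}\jb v\le(\jb v+W)^k$, this is at most $Ck^{-1}\|f\|_{k,W}$.\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:avg}}

For $j>3$, we have
\begin{equation}\label{slab}
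\int_{\R^3}(\jb v+V)^{-j}(V+\omega)^{-2}dv\lesssim V^{1-j}\jb\xi^{-1}.
\end{equation}
When $|\xi|\le1$, it suffices to drop $\omega$. When $|\xi|\ge1$, the integral of $(V+\omega)^{-2}$ in the direction of $\xi$ is $2/(V|\xi|)$, and the integral of the first factor in the two other directions is $O(V^{2-j})$.

Let $f=G(D)(I-\alpha KG(D))^{-1}e^{-kt}\eta h\in\mX$. Then $(S-S_0)h=\alpha\eta e^{kt}G(D)Kf$. It is therefore enough to prove, for $n=1,2,3$, each $\zeta$, and functions $h,f$ of $v$, that
\begin{align}
\int\jb v^n|Gh|\,dv&\lesssim V^{n-\frac12-k}\jb\xi^{-\frac12}\|h\|_{k-1,V},\label{avg1}\\
\int\jb v^n|GKf|\,dv&\lesssim V^{n-\frac12-k}\jb\xi^{-\frac34}\|f\|_{k,V}.\label{avg2}
\end{align}
The component $m_0$ is covered by the case $n=1$.

By the Cauchy--Schwarz inequality, \eqref{avg1} reduces to
$$
\int\jb v^{2n-4}(\jb v+V)^{2-2k}|G|^2dv\lesssim V^{2n-1-2k}\jb\xi^{-1}.
$$
On $\jb v\ge V/4$, this follows from \eqref{Gbound} and \eqref{slab} with $j=2k+2-2n$. On $\jb v\le V/4$, we have $|G|\lesssim(V\jb\xi)^{-1}$ by \eqref{res}, and the integral of $\jb v^{2n-4}$ is $O(V^{2n-1})$.

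For \eqref{avg2}, the weak form of the gain term gives
$$
\int\jb v^n|G|\,Q^+(|f|,\mu)\,dv\le\iint|f(v)|\mu(v_*)\jb v^n\jb{v_*}^n\,\ell\int|G(\zeta,v')|\,d\sigma\,dv\,dv_*,
$$
where $\ell=|v-v_*|$. Under $d\sigma$, the quantity $\xi\cdot v'$ is uniformly distributed on an interval of length $\ell|\xi|$. By \eqref{Gbound},
$$
\ell\int|G(\zeta,v')|\,d\sigma\lesssim\min\Big(\frac\ell V,\ \frac1{|\xi|}\log\Big(1+\frac{\ell|\xi|}V\Big)\Big)
\lesssim\jb\xi^{-\frac34}\Big(1+\frac\ell V\Big)\le\jb\xi^{-\frac34}\jb{v_*}\frac{\jb v+V}V.
$$
For the loss term, $|G|\lesssim\min(1,\omega^{-3/4})$ gives $\int\jb v^{n+1}\mu|G|\,dv\lesssim\jb\xi^{-3/4}$. Its contribution is thus $O(\jb\xi^{-3/4}\|\jb vf\|_{L^1})$. The left-hand side of \eqref{avg2} is therefore bounded by a constant times
$$
\frac{\jb\xi^{-\frac34}}V\int\jb v^n(\jb v+V)|f|\,dv\le\frac{\jb\xi^{-\frac34}}V\Big(\int\jb v^{2n-4}(\jb v+V)^{2-2k}dv\Big)^{\frac12}\|f\|_{k,V}.
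$$
The last integral is $O(V^{2n+1-2k})$, which proves \eqref{avg2}.\hfill$\Box$

\section{Proof of Lemmas \ref{lem:source} and \ref{lem:param}}
\label{app:B}

\subsection{Proof of Lemma \ref{lem:source}}

By \eqref{supph}, we may multiply \eqref{beam} by a function in $C_c^\infty(B_{R_*})$ equal to $1$ on $\bar B_{2R+8}$. Because of the support of $b$, we may then insert $\vartheta(s|v|)$ in the integral. Thus $h_b=c_v(t,x)\,g$, where the functions $c_v$, $|v|\ge1$, stay in a bounded subset of $C_c^\infty(\R^{1+3})$, and
$$
\hat g(\zeta,v)=A(v)\,\hat\vartheta\Big(-\frac{\tau+\xi\cdot v}{|v|}\Big)\,\psi(v)\cdot\hat b(\zeta).
$$
The product of the first two factors vanishes for $|v|\le1$, and is $O(|v|(|v|+\omega)^{-p-1})$ because $\hat\vartheta$ decays rapidly. By \eqref{res},
\begin{equation}\label{gbound}
|\hat g(\zeta,v)|\lesssim\sum_{n=0}^3(\jb v+V)^{1+n-p}(V+\omega)^{-1}|\hat b_n(\zeta)|.
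\end{equation}
Applying \eqref{slab} with $j=2(p-k-2-n)\ge10$, we find
$$
\|\hat g(\zeta)\|_{k-1,V}\lesssim\sum_n\jb\xi^{-\frac12}V^{k+\frac52+n-p}|\hat b_n(\zeta)|.
$$
Hence $\|h_b\|_\mY\lesssim\|g\|_\mY\lesssim\|b\|_\mB$.

Since $p-1-n\ge k+3$, estimate \eqref{gbound} also gives
$$
\jb v^{k+3}|\hat g|\lesssim\sum_nV^{k+3+n-p}|\hat b_n|=\jb\zeta^{-k-\frac52}\sum_nw_n|\hat b_n|.
$$
The integral of the right-hand side in $\zeta$ is $O(\|b\|_\mB)$. This proves the pointwise bound.\hfill$\Box$

\subsection{Proof of Lemma \ref{lem:param}}

\paragraph{Symbolic calculus.}
Consider weights $w=\jb\zeta^{s}\jb\xi^{s'}$ with real exponents. Let $S(w)$ be the class of symbols $e(x,\zeta)$ with $|\pa_x^{\beta'}\pa_\xi^\beta e|\le C_{\beta\beta'}w\jb\xi^{-|\beta|}$. We have $w\in S(w)$. For fixed $\tau$, $w$ is a temperate weight for the metric $dx^2+\jb\xi^{-2}d\xi^2$, with constants independent of $\tau$. The composition and continuity theorems \cite[Theorems 18.5.4, 18.5.10 and 18.6.3]{Hormander}, together with Plancherel's theorem in $t$, give the following. If $e\in S(w)$ and $e'\in S(w')$, then
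\begin{equation}\label{calc}
\Op(e):H(ww')\to H(w')\ \text{ is bounded},\qquad \Op(e)\Op(e')-\Op(ee')\in\Op S(ww'\jb\xi^{-1}).
\end{equation}

\paragraph{Estimates for $N$.}
Let $N_{nn'}$ be the block of $N$ that pairs the components of degrees $n$ and $n'$. Its integrand in \eqref{symbol} is a symbol in $v$ of order $n+n'-p$, uniformly in $x$, and so are all its derivatives in $x$. Let $I(x,s,e)$ be the integral of this integrand over the plane $v\cdot e=s$, where $|e|=1$. A derivative in $s$ acts on the integrand as $e\cdot\nabla_v$, and an infinitesimal rotation of $e$ acts as an infinitesimal rotation of $v$. Hence $\pa_s^iI$, and all its derivatives in $x$ and $e$, are $O(\jb s^{n+n'+2-p-i})$.

We take $s=-\tau/|\xi|$ and $e=\xi/|\xi|$. For $|\xi|\ge1$, the quantity $\jb s$ is comparable to $V$. We obtain
\begin{align}
|\pa_x^{\beta'}\pa_\xi^\beta N_{nn'}|&\lesssim\jb\xi^{-1-|\beta|}V^{n+n'+2-p},&&|\xi|\ge1,\label{Nhigh}\\
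|\pa_x^{\beta'}N_{nn'}|&\lesssim|\xi|^{-1}\jb\tau^{n+n'+2-p},&&|\xi|\le2.\label{Nlow}
\end{align}

\paragraph{Ellipticity modulo the conservation laws.}
Let $\Theta(\zeta)$ be the matrix that multiplies the component of degree $n$ by $V^n$, so that $\psi(Vz)=\Theta\psi(z)$. Put $\tau'=\tau/\jb\zeta$ and $\xi'=\xi/\jb\xi$. Define the $5\times13$ matrix $d\in S(1)$ by
$$
d(\zeta)c=\big(\tau'c_0+\xi'\cdot c_1,\ \tau'c_1+c_2\xi',\ \tau'\tr c_2+\xi'\cdot c_3\big).
$$
It satisfies $d\psi(z)=(\tau'+\xi'\cdot z)(1,z,|z|^2)$. For $|\xi|\ge1$, set
$$
N_0=\jb\xi V^{p-2}\Theta^{-1}N\Theta^{-1}
=\frac{2\pi\jb\xi}{|\xi|}\int_{\tau'+\xi'\cdot z=0}\psi(z)\psi(z)^T\,V^pA(Vz)\,e^{\chi_1(x)\gamma(Vz)\cdot x}\,dS(z).
$$
By \eqref{Nhigh}, this matrix satisfies the estimates of $S(1)$ on $|\xi|\ge1$. It is symmetric and $dN_0=0$. We claim that
\begin{equation}\label{ell}
N_0+d^Td\ge\delta I\quad\text{for }|\xi|\ge1,
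\end{equation}
with $\delta>0$ independent of $(x,\zeta)$.

The pair $(\tau',\xi')$ lies in the compact set $\{|\tau'|\le1,\ 2^{-1/2}\le|\xi'|\le1\}$, and the plane of integration is within distance $\sqrt2$ of the origin. For $2v_0\le|z|\le3v_0$ we have $V^pA(Vz)=|z|^{-p}$, and the exponential is bounded below. So $N_0$ dominates a fixed multiple of the integral $N_1(\tau',\xi')$ of $\psi\psi^T$ over that annulus in the plane. The matrix $N_1$ depends continuously on $(\tau',\xi')$. By compactness, it is enough to show that $N_1+d^Td$ has no kernel.

Let $c$ be in the kernel. Then $dc=0$, and the polynomial $c\cdot\psi(z)$ vanishes on the annulus, hence on the whole plane. It is therefore the product of $\tau'+\xi'\cdot z$ and a polynomial of degree at most two. Its cubic part is $(c_3\cdot z)|z|^2$ and $|z|^2$ is irreducible, so the quadratic part of the second factor is a multiple of $|z|^2$. That factor is thus a combination of $1$, $z$ and $|z|^2$. This means that $c\cdot\psi=y\cdot d\psi$ for some $y\in\R^5$, that is, $c=d^Ty$. Since $dc=0$, we conclude that $c=0$. This proves \eqref{ell}.

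Let $\chi_0(\xi)$ be smooth, equal to $1$ near $|\xi|\le1$, and supported in $|\xi|\le2$. Then $Y=(1-\chi_0)(N_0+d^Td)^{-1}$ belongs to $S(1)$. As $N_0$ and $d^Td$ commute,
\begin{equation}\label{NY}
N_0Y=(1-\chi_0)I-Yd^Td.
\end{equation}

\paragraph{The normalized target.}
Let $m\in\mC$. All the memberships below come with bounds by a constant times $\|m\|_{\mM^0}$. We have
$$
\mD(\eta_1m)=\eta_1'\,(m_0,m_1,\tr m_2).
$$
The first component of this identity shows that $\pa_t(\eta_1m_0)\in Z_1^{-1}$. The functions $\eta_1m_0$ and $\nabla_x(\eta_1m_0)$ belong to the same space. Since $\jb\zeta=V\jb\xi$, it follows that $\eta_1m_0\in Z_0^0$. Hence all the components of
$$
\tilde m=\Theta(D)^{-1}(\eta_1m)
$$
are in $Z_0^0$. For $n=0,1,2$, component $n$ of $d(D)\tilde m$ is obtained by applying the multiplier $-iV^{-n}\jb\zeta^{-1}$ to component $n$ of $\mD(\eta_1m)$. The latter belongs to $Z_{n+1}^0$. Therefore
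\begin{equation}\label{dm}
d(D)\tilde m\in Z_0^1.
\end{equation}

\paragraph{The choice of $b$.}
We set
$$
b=\Op\big(\chi_1(x)\jb\xi V^{p-2}\Theta^{-1}Y\big)\tilde m.
$$
By \eqref{calc}, $b\in\mB$. By \eqref{calc} and \eqref{Nhigh}, applied block by block,
$$
\Op\big((1-\chi_0)N\big)b\equiv\Op\big(\chi_1(1-\chi_0)\Theta N_0Y\big)\tilde m,
$$
where $\equiv$ denotes equality up to a field whose component of degree $n$ is in $Z_n^1$. By \eqref{NY}, the right-hand side equals
$$
\chi_1\big(1-\chi_0(D_x)\big)^2(\eta_1m)-\Op\big(\chi_1(1-\chi_0)\Theta Yd^T\big)\,d(D)\tilde m.
$$
By \eqref{dm}, and since $\chi_0(D_x)$ is smoothing in $x$, this is $\equiv\chi_1\eta_1m$.

It remains to consider $\chi_1\Op(\chi_0N)b$. We use \eqref{Nlow}, the fact that $|\xi|^{-1}$ is square integrable on $|\xi|\le2$, and the Cauchy--Schwarz inequality in $\xi$. On $|\xi|\le2$, the weight $w_{n'}$ is comparable to $\jb\tau^{2k+\frac{11}2+n'-p}$. So the component of degree $n$ belongs to $H^{2k+\frac72-n}(\R;H^j(\R^3))$ for every $j$. Thus $\chi_1\Op(\chi_0N)b\equiv0$. Since $\chi_1=\eta_1=1$ on $\supp\tilde\chi$, the lemma follows.\hfill$\Box$

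\section{Proof of Lemma \ref{lem:pos}}
\label{app:C}

\paragraph{Bounded speeds.}
Let $\nu_F=\int|v-v_*|F(v_*)\,dv_*$. The assumptions give $\sup_{t,x}\|\jb v^6F\|_{L^1_v}\le C$, and hence $|\nu_F|\le C\jb v$. We have
$$
(\pa_t+v\cdot\nabla_x+a\nu_F)(F-F_0)=a\big(Q^+(F,F)-\nu_FF_0\big)+h.
$$
By Lemma \ref{lem:Q}(ii), the right-hand side differs from $aQ(F_0,F_0)+h$ by $O(\ep)$ in $L^\infty$. It is therefore $O(\ep)$ in $L^\infty$. Integration along characteristics gives $|F-F_0|\le C(v_1)\ep$ almost everywhere on $|v|\le v_1$. Since $F_0$ has a positive minimum there, $F>0$ on this set when $\ep$ is small.

\paragraph{Large speeds.}
We use the cancellation in the $L^1$ norm with weight $\jb v^2$ that underlies the classical uniqueness proof for hard spheres \cite{DiBlasio}. Let $F_\pm=\max(\pm F,0)$. By the previous step, $h\ge0$ wherever $F<0$. Also $Q^+(F,F)\ge-2Q^+(F_-,F_+)$. Hence
$$
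(\pa_t+v\cdot\nabla_x)F_-\le a\big(2Q^+(F_-,F_+)-\nu_FF_-\big).
$$
Since $2\int\jb{v'}^2d\sigma=\jb v^2+\jb{v_*}^2$, we have at each $(t,x)$
\begin{align*}
\int\jb v^2\big(2Q^+(F_-,F_+)-\nu_FF_-\big)dv
&=\iint|v-v_*|F_-(v)\big(\jb{v_*}^2F_+(v_*)+\jb v^2F_-(v_*)\big)\,dv\,dv_*\\
&=\iint|v-v_*|F_-(v)\jb{v_*}^2|F(v_*)|\,dv\,dv_*\le C\int\jb v^2F_-\,dv.
\end{align*}
For $0<\delta<1$, set $y_\delta(t)=\iint e^{-\delta\jb x}\jb v^2F_-\,dv\,dx$. Then $y_\delta(0)=0$, and the following holds in integrated form:
$$
y_\delta'\le Cy_\delta+\delta\iint e^{-\delta\jb x}\jb v^3F_-\,dv\,dx.
$$
In the last term, the part where $\jb v\le1/\delta$ is at most $y_\delta$. The remaining part is at most
$$
\delta^4\sup_{t,x}\|\jb v^6F\|_{L^1_v}\int e^{-\delta\jb x}dx\le C\delta.
$$
Gronwall's lemma gives $y_\delta\le C\delta$ on $[0,T]$. Letting $\delta\to0$, we obtain $F_-=0$.\hfill$\Box$

\begin{thebibliography}{99}

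\bibitem{Acosta} S.~Acosta, \emph{Time reversal for radiative transport with applications to inverse and control problems}, Inverse Problems, 29 (2013), 085014.

\bibitem{ACG} R.~J. Alonso, E.~Carneiro and I.~M. Gamba, \emph{Convolution inequalities for the Boltzmann collision operator}, Comm. Math. Phys., 298 (2010), pp.~293--322.

\bibitem{AB} W.~O. Amrein and A.~M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal., 24 (1977), pp.~258--267.

\bibitem{BJ} G.~Bal and A.~Jollivet, \emph{Boundary control for transport equations}, arXiv:2104.07945.

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim., 30 (1992), pp.~1024--1065.

\bibitem{Bobylev} A.~V. Bobylev, \emph{The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules}, Soviet Sci. Rev. C Math. Phys., 7 (1988), pp.~111--233.

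\bibitem{Caflisch} R.~E. Caflisch, \emph{The fluid dynamic limit of the nonlinear Boltzmann equation}, Comm. Pure Appl. Math., 33 (1980), pp.~651--666.

\bibitem{Cercignani} C.~Cercignani, \emph{Existence of homoenergetic affine flows for the Boltzmann equation}, Arch. Rational Mech. Anal., 105 (1989), pp.~377--387.

\bibitem{DiBlasio} G.~Di~Blasio, \emph{Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case}, Comm. Math. Phys., 38 (1974), pp.~331--340.

\bibitem{Dolmaire} T.~Dolmaire, \emph{On the local Maxwellians solving the Boltzmann equation with boundary condition}, arXiv:2501.02431.

\bibitem{Glass} O.~Glass, \emph{On the controllability of the Vlasov--Poisson system}, J. Differential Equations, 195 (2003), pp.~332--379.

\bibitem{GLPS} F.~Golse, P.-L. Lions, B.~Perthame and R.~Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal., 76 (1988), pp.~110--125.

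\bibitem{GK} A.~N. Gorban and I.~Karlin, \emph{Hilbert's 6th problem: exact and approximate hydrodynamic manifolds for kinetic equations}, Bull. Amer. Math. Soc., 51 (2014), pp.~187--246.

\bibitem{Grad} H.~Grad, \emph{On the kinetic theory of rarefied gases}, Comm. Pure Appl. Math., 2 (1949), pp.~331--407.

\bibitem{GMM} M.~P. Gualdani, S.~Mischler and C.~Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr., 153 (2017).

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{KY} M.~V. Klibanov and M.~Yamamoto, \emph{Exact controllability for the time dependent transport equation}, SIAM J. Control Optim., 46 (2007).

\bibitem{KK} F.~Kogelbauer and I.~Karlin, \emph{Rigorous hydrodynamics from linear Boltzmann equations and viscosity-capillarity balance}, arXiv:2311.14174.

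\bibitem{Nishida} T.~Nishida, \emph{Fluid dynamical limit of the nonlinear Boltzmann equation to the level of the compressible Euler equation}, Comm. Math. Phys., 61 (1978), pp.~119--148.

\bibitem{PZ} G.~P. Paternain and H.~Zhou, \emph{Invariant distributions and the geodesic ray transform}, Anal. PDE, 9 (2016), pp.~1903--1930.

\bibitem{PU} L.~Pestov and G.~Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math., 161 (2005), pp.~1093--1110.

\bibitem{Roohi} E.~Roohi, \emph{Competing contributions of stress and fourth-order moments to anti-Fourier heat flow in a rarefied cavity}, arXiv:2609.27892.

\bibitem{Santos} A.~Santos, \emph{Solutions of the moment hierarchy in the kinetic theory of Maxwell models}, Contin. Mech. Thermodyn., 21 (2009), pp.~361--387.

\bibitem{SZ} Y.~Sarac and E.~Zuazua, \emph{Sidewise control of 1-d waves}, arXiv:2101.00473.

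\bibitem{SU} P.~Stefanov and G.~Uhlmann, \emph{An inverse source problem in optical molecular imaging}, Anal. PDE, 1 (2008), pp.~115--126.

\bibitem{TM} C.~Truesdell and R.~G. Muncaster, \emph{Fundamentals of Maxwell's Kinetic Theory of a Simple Monatomic Gas}, Academic Press, 1980.

\end{thebibliography}

\end{document}
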